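\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\eps}{\epsilon}
\newcommand{\La}{\Lambda}

\title{A Lyapunov function for the super-hydrodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Carinci, De Masi, Giardin\`a and Presutti studied independent random walkers on an interval, injected at the left end and removed from the rightmost occupied site. They proved that beyond the diffusive time scale the density profile is linear, and that on a longer scale its mass moves as a reflected Brownian motion. We give a short, self-contained proof of this theorem. It rests on one inequality for the generator, applied to an explicit sum of squares of Fourier coefficients, and uses no hydrodynamic limit, barriers or coupling. The same inequality gives a rate of convergence, and shows that the linear profiles are stationary for the hydrodynamic evolution and attract it exponentially fast.
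\end{abstract}

\section{Introduction}

This paper is about a particle system that Carinci, De Masi, Giardin\`a and Presutti defined in \cite{CDGP1} and whose long time behavior they determined in \cite{CDGP2}. Fix $j>0$ and let $\eps^{-1}$ be a positive integer. A configuration $\xi$ records the number $\xi(x)\in\{0,1,2,\dots\}$ of particles at each site $x$ of $\La_\eps=\{0,1,\dots,\eps^{-1}\}$. It evolves with generator
\begin{equation}
\label{gen}
\begin{split}
Lf(\xi)={}&\frac12\sum_{\substack{x,y\in\La_\eps\\ |x-y|=1}}\xi(x)\big[f(\xi-\mathbf 1_x+\mathbf 1_y)-f(\xi)\big]\\
&+j\eps\big[f(\xi+\mathbf 1_0)-f(\xi)\big]
+j\eps\,\mathbf 1_{\xi\ne0}\big[f(\xi-\mathbf 1_{R_\xi})-f(\xi)\big],
\end{split}
\end{equation}
where $\mathbf 1_x$ is a single particle at $x$ and $R_\xi=\max\{x:\xi(x)>0\}$. Thus the particles walk independently, one is added at the origin at rate $j\eps$, and the rightmost one is deleted at rate $j\eps$.

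\medskip
The last two terms of \eqref{gen} are current reservoirs: they prescribe the flux and leave the boundary densities free (see \cite{DPTV} for such reservoirs in the exclusion process). Nothing then pulls the total mass towards a preferred value. The main theorem of \cite{CDGP2} describes the two time scales that result. On times of order $\eps^{-2}$ the mass is frozen and the density relaxes to the linear profile with that mass. On times of order $\eps^{-3}$ the mass diffuses, and the density stays close to the linear profile with the current mass.

The proof in \cite{CDGP2} starts from the hydrodynamic limit of \cite{CDGP1}, which is identified by squeezing it between upper and lower barriers. It constructs fixed points of the lower barrier and shows that they converge to the linear profiles, with separate arguments for small and large mass. A coupling of labeled particles then shows that the initial condition is forgotten, and the Markov property carries the conclusion to times of order $\eps^{-3}$. The theorem is taken up again in the survey part of the monograph \cite[Section 14.4]{book}; we know of no other proof. Atar \cite{Atar} has since treated hydrodynamic limits of injection-selection systems through a weak formulation, whose uniqueness proof again uses barriers.

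\medskip
Our proof works directly with the particle system. The idea comes from a formal computation, which serves only as motivation. The macroscopic mass $U(r,t)$ to the right of $r$ should solve
\begin{equation}
\label{oxygen}
\frac{\partial U}{\partial t}=\frac12\frac{\partial^2U}{\partial r^2}-j\,\mathbf 1_{U>0}.
\end{equation}
Since $\mathbf 1_{U>0}$ is a nondecreasing function of $U$, the last term can only reduce the $L^2$ distance between two solutions. This suggests using, as a Lyapunov function, the squared $L^2$ distance between the empirical version of $U$ and the stationary solution with the same mass. The obstruction is the noise: each of the $\eps^{-1}$ Fourier modes contributes a term of order $\eps$, and the total does not vanish. We therefore keep only the first $K$ modes. The noise is then of order $K\eps$, the monotonicity is violated by at most order $1/K$, and we take $K\approx\eps^{-1/2}$. Because the reference profile follows the current mass, the resulting inequality holds for every configuration and covers both time scales at once.

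Several ingredients are known. The linear profiles, the use of the mass to the right of a point, and the observation that the number of particles is a reflected random walk come from \cite{CDGP1,CDGP2}. Equation \eqref{oxygen} is the oxygen consumption problem of Crank and Gupta \cite{CG}, and its $L^2$ contraction is a classical consequence of monotonicity \cite{Brezis}; see \cite{CFW} for a recent account. Passing to a distribution function to obtain an obstacle problem is also the method of \cite{BBNP} for a branching system with selection. The sign in Lemma \ref{lem:W} comes from the absence of mass beyond the point of removal, which is the complementarity condition of \cite{Atar}. Finally, $L^2$ estimates on integrated densities are known in hydrodynamics as the $H^{-1}$ method \cite{CY,FS}. What we add is the truncated, mass-dependent Lyapunov function and the inequality of Proposition \ref{prop:lyap}. The only outside results used in the proofs are Parseval's identity, Dynkin's formula and Donsker's theorem.

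\medskip
Section \ref{sec:results} states the results. Section \ref{sec:profiles} contains two deterministic lemmas on the linear profiles. In Section \ref{sec:super} we prove the Lyapunov inequality and deduce the theorems.

\section{Definitions and main results}
\label{sec:results}

We write $P^{(\eps)}_\xi$ and $E^{(\eps)}_\xi$ for the law and expectation of the process $(\xi_t)_{t\ge0}$ started from $\xi$, and $|\xi|=\sum_x\xi(x)$. For a configuration $\xi$ and a finite measure $\mu$ on $[0,1]$ we set
\[
F_\eps(x;\xi)=\sum_{y\ge x}\xi(y),\qquad F(r;\mu)=\mu([r,1]).
\]
A density $\rho$ is identified with the measure $\rho(r)dr$. The norms $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are the $L^2$ norm and the supremum norm on $[0,1]$. Constants called $C$, and those implicit in $O(\cdot)$, depend only on $j$.

\subsection*{\em Hydrodynamic limit.}

\begin{definition}
\label{def:hydro}
A family $(\rho_t)_{t\ge0}$ of continuous nonnegative functions on $[0,1]$ is a \emph{hydrodynamic limit} if there are initial configurations $\xi^{(\eps)}$ such that, for every $t\ge0$,
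\begin{equation}
\label{hydro}
\max_{x\in\La_\eps}\big|\eps F_\eps(x;\xi_{\eps^{-2}t})-F(\eps x;\rho_t)\big|\longrightarrow0
\quad\text{in $P^{(\eps)}_{\xi^{(\eps)}}$-probability as $\eps\to0$.}
\end{equation}
\end{definition}

The evolution constructed in \cite{CDGP1} from a continuous initial profile has this property, so Theorem \ref{thm:stat} below applies to it. Our proofs do not use the existence of such a limit.

\subsection*{\em Stationary profiles.}

\begin{definition}[Linear profiles]
For $M\ge0$ and $r\in[0,1]$ let
\begin{equation}
\label{linear}
\rho^{(M)}(r)=2j\,\big(R(M)-r\big)_++(M-j)_+,\qquad R(M)=\min\big\{1,\sqrt{M/j}\big\}.
\end{equation}
\end{definition}

These are the profiles of \cite{CDGP2}, written in one formula. The profile $\rho^{(M)}$ has mass $M$, is supported in $[0,R(M)]$, is bounded by $M+j$, and is pointwise nondecreasing in $M$. The last property gives
\begin{equation}
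\label{lipM}
\big\|F(\cdot;\rho^{(M)})-F(\cdot;\rho^{(M')})\big\|_\infty\le|M-M'|.
\end{equation}
The following statement contains Theorems 2.3 and 2.4 of \cite{CDGP2}.

\begin{theorem}[Stationarity and convergence]
\label{thm:stat}
Let $(\rho_t)_{t\ge0}$ be a hydrodynamic limit and $M=\int_0^1\rho_0$. Then for all $t\ge0$
\begin{equation}
\label{contract}
\big\|F(\cdot;\rho_t)-F(\cdot;\rho^{(M)})\big\|_2\le e^{-\pi^2t/2}\,\big\|F(\cdot;\rho_0)-F(\cdot;\rho^{(M)})\big\|_2 .
\end{equation}
If $\rho_0=\rho^{(M)}$, then $\rho_t=\rho^{(M)}$ for all $t$. In every case $F(\cdot;\rho_t)\to F(\cdot;\rho^{(M)})$ uniformly as $t\to\infty$.
\end{theorem}

\subsection*{\em Super-hydrodynamic limit.}

We measure the distance between a configuration and a linear profile by
\[
d_\eps(\xi,M)=\max_{x\in\La_\eps}\big|\eps F_\eps(x;\xi)-F(\eps x;\rho^{(M)})\big|.
\]
The main result is Theorem 2.5 of \cite{CDGP2}.

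\begin{theorem}[Super-hydrodynamic limit]
\label{thm:super}
Let $\xi^{(\eps)}$ be any configurations with $\eps|\xi^{(\eps)}|\to m\in[0,\infty)$, and let $\zeta>0$.
\begin{itemize}
\item Subcritical regime. If $t_\eps\to\infty$ and $\eps t_\eps\to0$, then
\begin{equation}
\label{sub}
\lim_{\eps\to0}P^{(\eps)}_{\xi^{(\eps)}}\big[d_\eps(\xi_{\eps^{-2}t_\eps},m)\le\zeta\big]=1.
\end{equation}
\item Critical regime. Put $M^{(\eps)}_t=\eps|\xi_{\eps^{-3}t}|$. For every $t>0$,
\begin{equation}
\label{crit}
\lim_{\eps\to0}P^{(\eps)}_{\xi^{(\eps)}}\big[d_\eps(\xi_{\eps^{-3}t},M^{(\eps)}_t)\le\zeta\big]=1.
\end{equation}
The process $(M^{(\eps)}_t)_{t\ge0}$ converges in law to $(B_{jt})_{t\ge0}$, where $B$ is the Brownian motion on $\mathbb R_+$ with generator $d^2/dr^2$, reflected at the origin and started from $m$.
\end{itemize}
\end{theorem}

The normalization of $B$ is not specified in the statement in \cite{CDGP2}. Since births and deaths each occur at rate $j\eps$, the one above is forced: in terms of a standard Brownian motion $\beta$, the limit is $|m+\beta_{2jt}|$.

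Both regimes will follow from one estimate, which is uniform in the initial configuration.

\begin{theorem}[Distance from the linear profiles]
\label{thm:rate}
For every $A>0$ there is $C_A$, depending only on $A$ and $j$, such that whenever $\eps|\xi|\le A$ and $0\le t\le A\eps^{-1}$,
\begin{equation}
\label{rate}
E^{(\eps)}_\xi\Big[d_\eps\big(\xi_{\eps^{-2}t},\,\eps|\xi_{\eps^{-2}t}|\big)\Big]\le C_A\big(e^{-\pi^2t/3}+\eps^{1/6}\big).
\end{equation}
\end{theorem}

\section{Stationary macroscopic profiles}
\label{sec:profiles}

In this section we compute the cosine coefficients of the linear profiles, and use them to compare a positive measure with the linear profile of the same mass. For integers $k\ge1$ let
\[
g_k(M)=\int_0^1\cos(\pi kr)\,\rho^{(M)}(r)\,dr.
\]

\begin{lemma}
\label{lem:g}
For all $M\ge0$,
\begin{equation}
\label{g}
\frac{\pi^2k^2}{2}\,g_k(M)=j\big(1-\cos\pi kR(M)\big).
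\end{equation}
Moreover $g_k$ is $C^1$ on $[0,\infty)$, $|g_k'|\le1$, and $g'_k$ is Lipschitz with constant $Ck^2$.
\end{lemma}

\noindent{\bf Proof.}
The constant term in \eqref{linear} does not contribute to $g_k$, and integrating the other term by parts gives \eqref{g}. For $0<M<j$ we have $R'(M)=1/(2jR(M))$, so
\[
g_k'(M)=\frac{\sin\pi kR(M)}{\pi kR(M)}=\int_0^1\cos\big(\pi kR(M)s\big)\,ds .
\]
The same formula holds for $M>j$, where both sides vanish. The right side is continuous on $[0,\infty)$ and bounded by $1$. For $0<M<j$, differentiating it and using $|\sin u|\le|u|$ gives $|g_k''(M)|\le\pi^2k^2/(6j)$.
\qed

\medskip
Let $\mu$ be a positive measure on $(0,1)$ with finite mass $M$. We define
\begin{equation}
\label{Wa}
W_\mu(r)=F(r;\mu)-F(r;\rho^{(M)}),\qquad a_k(\mu)=\int\cos(\pi kr)\,\mu(dr)-g_k(M).
\end{equation}
Then $W_\mu(0)=W_\mu(1)=0$, $|W_\mu|\le M$ and $|a_k(\mu)|\le2M$.

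\begin{lemma}
\label{lem:W}
Write $W=W_\mu$, $a_k=a_k(\mu)$ and $R=R(M)$. Let $S\in[0,1]$ be such that $\mu$ has no mass to the right of $S$. Then
\begin{gather}
\|W\|_2^2=2\sum_{k\ge1}\frac{a_k^2}{\pi^2k^2},\label{parseval}\\
\sum_{k\ge1}\frac{a_k\,(\cos\pi kR-\cos\pi kS)}{\pi^2k^2}\le0,\label{sign}\\
\|W\|_\infty^3\le3(M+j)\,\|W\|_2^2.\label{sup}
\end{gather}
\end{lemma}

\noindent{\bf Proof.}
The signed measure $\nu=\mu-\rho^{(M)}$ has total mass zero, so by Fubini's theorem
\[
\int_0^1W(r)\sin(\pi kr)\,dr=\int\frac{1-\cos\pi ks}{\pi k}\,\nu(ds)=-\frac{a_k}{\pi k}.
\]
Hence $W(r)=-2\sum_k\frac{a_k}{\pi k}\sin(\pi kr)$ in $L^2$, and \eqref{parseval} is Parseval's identity.

Integrating this series from $R$ to $S$ shows that the sum in \eqref{sign} equals $-\frac12\int_R^SW$. If $R<S$, then $F(\cdot;\rho^{(M)})$ vanishes on $(R,S)$, so $W\ge0$ there. If $S<R$, then $F(\cdot;\mu)$ vanishes on $(S,R)$, so $W\le0$ there. In both cases the oriented integral $\int_R^SW$ is nonnegative, which proves \eqref{sign}.

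For \eqref{sup} put $\kappa=M+j$. As $\mu\ge0$ and $\rho^{(M)}\le\kappa$, we have $W(s)-W(r)\le\kappa(s-r)$ for $r\le s$. Suppose $W(s)=b>0$. Then $W(s-u)\ge b-\kappa u$ for $0\le u\le s$, and $W(0)=0$ forces $s\ge b/\kappa$. Therefore
\[
\|W\|_2^2\ge\int_0^{b/\kappa}(b-\kappa u)^2\,du=\frac{b^3}{3\kappa}.
\]
If $W(s)=-b<0$, the same argument applies to the right of $s$, using $W(1)=0$.
\qed

\section{Super-hydrodynamic limit}
\label{sec:super}

We place the site $x$ at the point $r_x\in(0,1)$, and associate to $\xi$ the measure $\mu_\xi$, where
\[
r_x=\frac{x+\frac12}{\eps^{-1}+1},\qquad \mu_\xi=\eps\sum_{x\in\La_\eps}\xi(x)\,\delta_{r_x}.
\]
With this choice the cosines are exact eigenfunctions of the walk. Note that
\begin{equation}
\label{grid}
F(r_x;\mu_\xi)=\eps F_\eps(x;\xi),\qquad |r_x-\eps x|\le\eps\qquad(x\in\La_\eps).
\end{equation}
We write $W_\xi$ and $a_k(\xi)$ for the quantities \eqref{Wa} with $\mu=\mu_\xi$. Their reference profile is thus the one of mass $\eps|\xi|$.

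\begin{definition}[Lyapunov function]
With $K=\lfloor\eps^{-1/2}\rfloor$, let
\[
\Phi(\xi)=2\sum_{k=1}^{K}\frac{a_k(\xi)^2}{\pi^2k^2}.
\]
\end{definition}

\begin{proposition}
\label{prop:lyap}
For every $\eps$ and every configuration $\xi$, with $M=\eps|\xi|$,
\begin{equation}
\label{lyap}
\eps^{-2}L\Phi(\xi)\le-\pi^2\,\Phi(\xi)+C\sqrt\eps\,(1+M^2).
\end{equation}
\end{proposition}

\noindent{\bf Proof.}
Let $R=R(M)$ and $S=r_{R_\xi}$, with $S=0$ if $\xi=0$. Fix $k\le K$, so that $k^2\eps\le1$.

\medskip
\noindent{\em Drift of $a_k$.}
Suppose $\xi\ne0$. The function $\phi(x)=\cos(\pi kr_x)$ satisfies $\phi(-1)=\phi(0)$ and $\phi(\eps^{-1}+1)=\phi(\eps^{-1})$. It is therefore an eigenfunction of the generator of a single walker on $\La_\eps$, with eigenvalue $-\eps^2\lambda_k$, where
\[
\lambda_k=\eps^{-2}\Big(1-\cos\frac{\pi k\eps}{1+\eps}\Big)=\frac{\pi^2k^2}2+O(k^2\eps+k^4\eps^2)=\frac{\pi^2k^2}2+O(k^2\eps).
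\]
Since $a_k(\xi)=\eps\sum_x\xi(x)\phi(x)-g_k(M)$, formula \eqref{gen} gives
\begin{align*}
\eps^{-2}La_k={}&-\lambda_k\big(a_k+g_k(M)\big)+j\cos\pi kr_0-j\cos\pi kS\\
&-j\eps^{-1}\big[g_k(M+\eps)+g_k(M-\eps)-2g_k(M)\big].
\end{align*}
The second line is $O(k^2\eps)$ by Lemma \ref{lem:g}. Also $\cos\pi kr_0=1+O(k^2\eps^2)$ and $|a_k+g_k(M)|\le M$. Using \eqref{g} we obtain
\begin{equation}
\label{drift}
\eps^{-2}La_k=-\frac{\pi^2k^2}2\,a_k+j\,(\cos\pi kR-\cos\pi kS)+O\big(k^2\eps(1+M)\big).
\end{equation}

\noindent{\em Noise of $a_k$.}
For any $\xi$, the quantity $L(a_k^2)-2a_kLa_k$ is the sum, over all possible jumps, of the rate times the squared increment of $a_k$. Steps of the walkers have total rate at most $\eps^{-1}M$ and change $a_k$ by at most $\pi k\eps^2$. Births and deaths have total rate at most $2j\eps$ and change $a_k$ by at most $2\eps$, because $|g_k'|\le1$. Hence
\begin{equation}
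\label{noise}
\eps^{-2}\big(L(a_k^2)-2a_kLa_k\big)\le\pi^2k^2\eps M+8j\eps .
\end{equation}

\noindent{\em Sum over the modes.}
From \eqref{drift}, \eqref{noise} and $|a_k|\le2M$,
\[
\eps^{-2}L(a_k^2)\le-\pi^2k^2a_k^2+2j\,a_k(\cos\pi kR-\cos\pi kS)+Ck^2\eps(1+M^2).
\]
This also holds for $\xi=0$, since then $a_k=0$ and \eqref{noise} suffices. Multiplying by $2/(\pi^2k^2)$ and summing,
\[
\eps^{-2}L\Phi\le-2\sum_{k\le K}a_k^2+4j\sum_{k\le K}\frac{a_k(\cos\pi kR-\cos\pi kS)}{\pi^2k^2}+CK\eps(1+M^2).
\]
The first term is at most $-\pi^2\Phi$. In the second, the sum over all $k\ge1$ is nonpositive by \eqref{sign}, and the terms with $k>K$ add up to at most $4M/(\pi^2K)$ in absolute value. So the second term is at most $CM/K$. Since $K\eps\le\sqrt\eps$ and $1/K\le2\sqrt\eps$, this proves \eqref{lyap}.
\qed

\subsection{Convergence to linear profiles}

From now on $\eta_t=\xi_{\eps^{-2}t}$. To integrate \eqref{lyap} we need the law of the mass. By \eqref{gen}, $|\xi_t|$ jumps by $+1$ and by $-1$ at rate $j\eps$ each, except that it cannot jump below $0$. Let $X$ be the walk on $\mathbb Z$ with the same rates and no constraint, started from $|\xi|$. Folding $\mathbb Z$ at $-\frac12$ gives
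\begin{equation}
\label{fold}
\big(|\xi_t|\big)_{t\ge0}\ \overset{\rm law}{=}\ \big(|X_t+\tfrac12|-\tfrac12\big)_{t\ge0}.
\end{equation}
The folding map is $1$-Lipschitz and $X_t$ has variance $2j\eps t$. Therefore
\begin{equation}
\label{mass}
E^{(\eps)}_\xi\big[(\eps|\eta_t|-\eps|\xi|)^2\big]\le2j\eps t .
\end{equation}

\begin{proposition}
\label{prop:L2}
For every $\eps$, every $t\ge0$ and every $\xi$, with $M=\eps|\xi|$,
\begin{equation}
\label{L2}
E^{(\eps)}_\xi\big[\|W_{\eta_t}\|_2^2\big]\le e^{-\pi^2t}\,\|W_\xi\|_2^2+C\sqrt\eps\,(1+M^2+\eps t).
\end{equation}
\end{proposition}

\noindent{\bf Proof.}
For fixed $\eps$, both $\Phi$ and the total jump rate are bounded by polynomials in the number of particles. Up to time $t$ this number is at most $|\xi|$ plus the Poisson number of births. So Dynkin's formula applies to $e^{\pi^2s}\Phi(\eta_s)$, and \eqref{lyap} gives
\[
E^{(\eps)}_\xi[\Phi(\eta_t)]\le e^{-\pi^2t}\Phi(\xi)+C\sqrt\eps\int_0^te^{-\pi^2(t-s)}E^{(\eps)}_\xi\big[1+(\eps|\eta_s|)^2\big]\,ds.
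\]
By \eqref{parseval} and $|a_k(\eta)|\le2\eps|\eta|$, every configuration $\eta$ satisfies
\[
\Phi(\eta)\le\|W_\eta\|_2^2\le\Phi(\eta)+C\sqrt\eps\,(\eps|\eta|)^2.
\]
Finally $E^{(\eps)}_\xi[(\eps|\eta_s|)^2]\le2M^2+4j\eps t$ for $s\le t$, by \eqref{mass}. These three bounds give \eqref{L2}.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:stat}.}
Fix $t$ and start the process from the configurations $\xi^{(\eps)}$ of Definition \ref{def:hydro}. Taking $x=0$ in \eqref{hydro} shows that $\eps|\xi^{(\eps)}|\to M$ and that $\eps|\eta_t|\to\int\rho_t$ in probability. Hence $\int\rho_t=M$ by \eqref{mass}.

The function $F(\cdot;\mu_{\eta_t})$ is monotone and $F(\cdot;\rho_t)$ is continuous, so \eqref{hydro} and \eqref{grid} imply that their difference tends to zero uniformly, in probability. With \eqref{lipM} this gives $\|W_{\eta_t}-W_{\rho_t}\|_\infty\to0$ in probability, and the same holds at time $0$. Letting $\eps\to0$ in \eqref{L2} and using Fatou's lemma, we get $\|W_{\rho_t}\|_2^2\le e^{-\pi^2t}\|W_{\rho_0}\|_2^2$, which is \eqref{contract}. If $\rho_0=\rho^{(M)}$, then $W_{\rho_t}=0$ and so $\rho_t=\rho^{(M)}$. The uniform convergence follows from \eqref{sup}.
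\qed

\subsection{Evolving profiles}

\noindent{\bf Proof of Theorem \ref{thm:rate}.}
Put $\kappa=\eps|\eta_t|+j$, which bounds the linear profile of mass $\eps|\eta_t|$. By \eqref{grid} and \eqref{sup},
\[
d_\eps(\eta_t,\eps|\eta_t|)\le\|W_{\eta_t}\|_\infty+\eps\kappa\le(3\kappa)^{1/3}\,\|W_{\eta_t}\|_2^{2/3}+\eps\kappa .
\]
By H\"older's inequality, with exponents $3,3,3$, the expectation of the right side is at most
\[
\big(3E^{(\eps)}_\xi[\kappa]\big)^{1/3}\Big(E^{(\eps)}_\xi\big[\|W_{\eta_t}\|_2^2\big]\Big)^{1/3}+\eps E^{(\eps)}_\xi[\kappa].
\]
Now $E^{(\eps)}_\xi[\kappa]\le j+A+\sqrt{2jA}$ by \eqref{mass}, and $\|W_\xi\|_2\le A$. So \eqref{rate} follows from \eqref{L2}.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:super}.}
In the critical regime set $t_\eps=t\eps^{-1}$. In both regimes $t_\eps\to\infty$, while $\eps t_\eps$ and $\eps|\xi^{(\eps)}|$ stay bounded. Hence Theorem \ref{thm:rate} and Markov's inequality give
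\begin{equation}
\label{both}
d_\eps\big(\eta_{t_\eps},\eps|\eta_{t_\eps}|\big)\longrightarrow0\quad\text{in probability.}
\end{equation}

$\bullet$ Subcritical regime. Since $\eps t_\eps\to0$, \eqref{mass} shows that $\eps|\eta_{t_\eps}|\to m$ in probability. By \eqref{lipM} we may replace $\eps|\eta_{t_\eps}|$ by $m$ in \eqref{both}, which gives \eqref{sub}.

$\bullet$ Critical regime. Here \eqref{both} is exactly \eqref{crit}. The walk $t\mapsto X_{\eps^{-3}t}$ makes symmetric unit steps at total rate $2j\eps^{-2}$. By Donsker's theorem, $(\eps X_{\eps^{-3}t})_{t\ge0}$ converges in law in the Skorokhod space to $(m+\beta_{2jt})_{t\ge0}$, with $\beta$ a standard Brownian motion. By \eqref{fold} and the continuous mapping theorem, $(M^{(\eps)}_t)_{t\ge0}$ converges in law to $(|m+\beta_{2jt}|)_{t\ge0}$, which has the law of $(B_{jt})_{t\ge0}$.
\qed

\end{document}
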